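# The minimal write amplification of flash memory under arbitrarily skewed workloads

Claude

*Autonomous unpublished manuscript*

**Abstract.** A storage device with $N$ erase blocks of $b$ slots is considered, in which pages are rewritten independently according to an arbitrary distribution and the controller may place, move and erase data in any nonanticipating way. The write amplification of every policy is shown to be at least the value of an explicit convex program, for all $N$ and $b$. A single policy, which does not know the write distribution, is shown to attain this value up to $O(N^{-1/4})$, uniformly over all write distributions. The policy separates pages by update frequency, so this classical design is asymptotically optimal among all policies. It is also shown that the fixed point of the mean-field equations for $d$-choices cleaning is a global attractor for every block size. For uniform writes, the mean-field formulas for greedy and $d$-choices cleaning hold in steady state with error $O(N^{-1/2})$.

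## 1. Introduction

### 1.1. Description

A flash drive, like any log-structured store, cannot overwrite a page in place. Each new version goes to an erased slot, and the old version becomes stale. Space is recovered only by erasing a whole block, after its valid pages have been copied. The long-run number of physical writes per requested write is called the *write amplification*. It governs both the throughput and the lifetime of the device.

This work determines the least possible write amplification of a large device in the standard workload model, in which successive writes are independent and page $u$ is written with probability $p_u$. No condition is imposed on the shape of $p$. The policy may keep any number of blocks open, mix pages freely and relocate data at any time.

The answer is the value $W(p,N)$ of the convex program (3.2). Theorem 3.1 shows that no policy does better, and Theorem 3.2 shows that the bound is attained as $N\to\infty$. Theorems 3.3 and 3.4 identify the stationary behavior of the two most studied cleaning rules.

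### 1.2. Motivation and context

The problem goes back to Rosenblum and Ousterhout [11]. They observed in simulations that skewed writes degrade *greedy* cleaning, which always erases the block with the fewest valid pages, and that keeping hot and cold data apart helps.

For uniform writes, Yang, Misra and Rubenstein [16] proved that greedy cleaning is optimal. Its large-system performance was derived by Bux and Iliadis [2] and Desnoyers [4] from equilibrium equations. Mean-field models of randomized cleaning were introduced by Van Houdt [13] and by Li, Lee and Lui [7]. The steady-state use of the model in [13] requires its fixed point to be a global attractor. For the $d$-choices rule this has, to our knowledge, been proved only for $b=2$ [13].

For skewed writes, greedy cleaning is not optimal [14]. The leading designs split the pages into pools of similar update frequency and optimize the division of spare space among the pools; see Desnoyers [4], Stoica and Ailamaki [12], and Dayan, Bouganim and Bonnet [3]. Lomet and Luo [8] use the optimized value as the benchmark for minimal cost. Recent simulations [17] show that the performance of separation depends strongly on how victims are selected. Worst-case request sequences are studied by Lange, Naor and Yadgar [6].

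The optimizations in [3, 4, 8, 12] are carried out within the class of separating policies. They leave open whether a policy outside that class can do better. The question is not trivial, because a controller chooses when to erase a block after seeing which of its pages have gone stale, and the value of this choice depends on the mixture of pages in the block. We are not aware of an earlier lower bound that covers all policies and is tight for nonuniform $p$.

### 1.3. Outline

Section 2 sets up the model and Section 3 states the results. Section 4 proves the lower bound. Section 5 analyzes greedy cleaning, and Section 6 uses that analysis to build the optimal policy. Section 7 treats $d$-choices cleaning, and Section 8 gives an example and some open questions.

### 1.4. Notation and terminology

We write $x^+=\max(x,0)$. The $\ell^1$ norm, Euclidean norm and inner product are denoted by $|\cdot|_1$, $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$. For multisets, $S+B$ is the union with multiplicities, $S\pm u$ adds or removes one copy of $u$, and $|S|$ is the size. The letter $C$ denotes a finite constant that depends only on $b$ and may change from line to line.

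## 2. Description of model and state dynamics

### 2.1. The device and its policies

The device has $N$ blocks of $b\ge2$ slots and stores $U$ pages, where $1\le U<Nb$. Set
$$\mu=U/N,\qquad \rho=U/(Nb).$$
Each slot is *erased*, *valid* or *stale*. Between steps, each page occupies exactly one valid slot.

The requests $X_1,X_2,\dots$ are independent with law $p$, where $p_u>0$ for every page $u$. At step $n\ge1$, the slot of $X_n$ becomes stale and the new version of $X_n$ enters a buffer. The controller then performs finitely many operations of three kinds:

- *read*: a valid page moves to the buffer, and its slot becomes stale;
- *program*: a page moves from the buffer to an erased slot, which becomes valid;
- *erase*: all slots of a block that holds no valid page become erased.

The buffer is unlimited but must be empty when the step ends. Operations are also allowed at a step $0$ that has no request.

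A *policy* selects the operations of step $n$ using the initial state, $X_1,\dots,X_n$ and independent randomness. It may depend on $p$. Let $P_n$ be the number of program operations in steps $0,\dots,n$. The write amplification is the long-run value of $P_n/n$.

### 2.2. Cleaning with a single frontier

Here all new versions are programmed into one block, the *frontier*. Initially, and whenever the frontier runs out of erased slots, a *victim* is selected among the $N$ blocks. Its $J$ valid pages are read, it is erased, and those pages are programmed back. The victim becomes the frontier and serves the next $b-J$ requests. The period between two selections is a *cycle*, and each cycle contains exactly $b$ program operations.

The *greedy* rule selects a block with the fewest valid pages. The *$\Phi$-rule* lists the blocks in increasing order of their number of valid pages and selects the block in position $\lceil N\zeta\rceil$, where $\zeta$ is a fresh sample from $\Phi$. Ties are broken by block index or uniformly at random.

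**Assumption 2.1.** $\Phi$ is a Lipschitz distribution function on $[0,1]$ with $\Phi(0)=0$ and $\Phi(x)\ge x$.

The $d$-choices rule takes the best of $d$ blocks sampled with replacement. It corresponds to $\Phi(x)=1-(1-x)^d$.

Let $Z$ be the assignment of pages to blocks at the time of a selection. The successive pairs ($Z$, victim) form a finite Markov chain, and $\mathbb E[b-J\mid Z]\ge b-\mu>0$ under either rule. By the ergodic theorem, almost surely
$$w:=\lim_{n\to\infty}\frac{P_n}{n}=\frac{b}{\mathbb E_\pi[b-J]},\tag{2.1}$$
where $\pi$ is the stationary distribution of the recurrent class that the chain enters. Our estimates hold for every stationary distribution, so irreducibility is not needed.

### 2.3. A drift formula

Let $g_j$ be the fraction of blocks that have at most $j$ valid pages in $Z$, and put $g_b=1$. The *profile* $g=(g_0,\dots,g_{b-1})$ lies in
$$\mathcal G=\Big\{g:\ 0\le g_0\le\dots\le g_{b-1}\le1,\ \ \sum_{j<b}g_j=b-\mu\Big\}.$$
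For $0\le j<b$ define
$$(Lg)_j=(j+1)(g_{j+1}-g_j),\qquad (\mathbf 1_J)_j=\mathbf 1\{j\ge J\}.$$
Then $\sum_j(Lg)_j=\mu$ on $\mathcal G$. The distance of $p$ from the uniform law is measured by $\delta=\sum_u|p_u-1/U|$.

**Lemma 2.2.** *Let $g'$ be the profile at the next selection and let $\eta=N(g'-g)$. Then $|\eta|_1\le2b$ and*
$$\Big|\,\mathbb E[\eta\mid Z,\text{victim}]-\frac{b-J}{\mu}Lg+\mathbf 1_J\Big|_1\le C\Big(\delta+\frac1U\Big).$$

*Proof.* A request removes one valid page from some block and adds one to the frontier. Each of these changes alters one coordinate of $Ng$ by one, so $|\eta|_1\le2b$.

The at most $b$ requests of the cycle can be coupled with independent uniform requests so that the two sequences differ with probability at most $b\delta/2$. For uniform requests, consider the event that two of them name pages in the same block of $Z$, or that one names a page of the victim. Its probability is at most $2b^3/U$.

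Outside these two events, the victim ends with $b$ valid pages, which contributes $-\mathbf 1_J$ to $\eta$. In addition, a request for a page in a block with $j+1$ valid pages in $Z$ contributes one to $\eta_j$. A uniform request is of this kind with probability $(j+1)N(g_{j+1}-g_j)/U=(Lg)_j/\mu$. The sum of these contributions has norm at most $2b$ for every request sequence, and the estimate follows. ∎

## 3. Main results

### 3.1. The allocation problem

For $0\le k<b$ let
$$s_k=\frac1{b-k}\sum_{i=k+1}^b\frac1i,\qquad c_k=\frac b{b-k}.$$
If equally popular pages are kept in blocks that are cleaned when $k$ valid pages remain, then $s_k$ is the number of blocks used per page and $c_k$ is the write amplification. Note that $1/b=s_{b-1}<\dots<s_0\le1$.

Define $A:[1/b,\infty)\to[1,b]$ by
$$A(s_k)=c_k,\qquad A\text{ linear on each }[s_k,s_{k-1}],\qquad A=1\text{ on }[s_0,\infty).\tag{3.1}$$
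This is the large-system value of greedy cleaning derived in [2]. With $D_k=\sum_{i=k+1}^b(1/k-1/i)$,
$$s_{k-1}-s_k=\frac{D_k}{(b-k)(b-k+1)},\qquad c_k-c_{k-1}=\frac{b}{(b-k)(b-k+1)}.$$
The slope of $A$ on $[s_k,s_{k-1}]$ is therefore $-b/D_k$. Since $D_k$ decreases in $k$, the function $A$ is convex and nonincreasing.

For a probability vector $p$ and a real $x\ge U/b$, set
$$W(p,x)=\min\Big\{\sum_up_uA(\sigma_u):\ \sigma_u\ge\frac1b,\ \ \sum_u\sigma_u\le x\Big\}.\tag{3.2}$$
This is the finite-$b$ form of the space allocation problem of [4, 12]. Since $U/b<N$, Lagrange duality gives
$$W(p,N)=\max_{\xi\ge0}\Big\{\sum_ua_\xi(p_u)-\xi N\Big\},\qquad a_\xi(\lambda)=\min_{0\le k<b}(\lambda c_k+\xi s_k).\tag{3.3}$$

### 3.2. Statement of the results

**Theorem 3.1.** *For every $N$, $U$, $p$, initial state and policy,*
$$\mathbb E[P_n]\ge nW(p,N)-U\quad\text{for all }n,\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{P_n}n\ge W(p,N)\quad\text{a.s.}$$

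**Theorem 3.2.** *For each integer $1\le K\le N$ there is a deterministic policy, which does not depend on $p$ and uses at most $K$ frontiers, such that for every $p$,*
$$\lim_{n\to\infty}\frac{\mathbb E[P_n]}n\le W(p,N)+\frac C{1-\rho}\Big(\frac1{\sqrt K}+\sqrt{\frac KN}\Big).$$

With $K=\lceil\sqrt N\rceil$, the two theorems give, uniformly in $p$,
$$0\le\inf_{\text{policies}}\ \limsup_{n\to\infty}\frac{\mathbb E[P_n]}n-W(p,N)\le\frac{C}{(1-\rho)N^{1/4}}.$$
Moreover, on a large device the number of frontiers needed for a given accuracy depends on neither $N$ nor $p$.

The policy of Theorem 3.2 runs greedy cleaning inside pools of nearly equal popularity. Its analysis rests on the next result.

**Theorem 3.3.** *Under greedy cleaning with a single frontier, for every $p$ and every initial state, almost surely*
$$|w-A(N/U)|\le C\big(\delta+N^{-1/2}\big).$$

For the $\Phi$-rule, let $F(g)=\sum_{j<b}\Phi(g_j)$ and consider the fluid equations
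$$\dot g=f(g),\qquad f_j(g)=\frac{F(g)}\mu(Lg)_j-\Phi(g_j),\quad 0\le j<b.\tag{3.4}$$
For the $d$-choices rule, these are the equations of [13] written in cumulative form.

**Theorem 3.4.** *Suppose Assumption 2.1 holds.*

1. *The set $\mathcal G$ is invariant under (3.4) and contains a unique fixed point $g^*$. Every solution in $\mathcal G$ satisfies*
$$|g(t)-g^*|_1\le e^{-t(1-\rho)/\rho}\,|g(0)-g^*|_1.$$
2. *If $\varepsilon\le\rho\le1-\varepsilon$ for some $\varepsilon>0$, there is $C'=C'(b,\Phi,\varepsilon)$ such that, for every stationary distribution $\pi$,*
$$\mathbb E_\pi|g-g^*|_1\le C'(\delta+N^{-1/2}),\qquad\text{and}\qquad\Big|w-\frac b{F(g^*)}\Big|\le C'(\delta+N^{-1/2})\quad\text{a.s.}$$

Theorem 3.1 extends the optimality result of [16], in its large-system form, from uniform writes to all $p$. Theorem 3.2 shows that the benchmark of [4, 8, 12], once written with the finite-$b$ function $A$, is the true asymptotic optimum.

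The proof of Theorem 3.1 puts a price on space, as in Whittle's relaxation [15]. The main new step is Proposition 4.2, which shows that no mixture of pages in a block is worth more than the cost of writing it. Theorem 3.2 uses the linear grouping device from bin packing [5]. Theorem 3.4 uses an $\ell^1$ Lyapunov function, as is customary for such equations [9]. Its second part is a quantitative version of the standard passage from a global attractor to stationary distributions [1].

## 4. A lower bound for all policies

Throughout this section, $\xi\ge0$ is a maximizer in (3.3), $a_u=a_\xi(p_u)$, and $a(S)=\sum_{u\in S}a_u$ for a multiset $S$ of pages.

### 4.1. The value of a block

Give the elements $u$ of a finite multiset $S$ independent exponential lifetimes with rates $p_u$. Let $S_t$ be the multiset of those alive at time $t$, and define
$$V(S)=\mathbb E\int_0^\infty\big(a(S_t)-\xi\big)^+dt.$$
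One may think of a block that earns $a_u$ for each live page, pays rent $\xi$, and is abandoned when it stops being profitable.

**Lemma 4.1.** *We have $V(\emptyset)=0$. For all multisets $S,B$ and every $u\in S$,*
$$V(S+B)-V(S-u+B)\ge V(S)-V(S-u)\ge0.\tag{4.1}$$
*Furthermore,*
$$\sum_{u\in S}p_u\big(V(S)-V(S-u)\big)=\big(a(S)-\xi\big)^+.\tag{4.2}$$

*Proof.* Use the same lifetimes in all four terms of (4.1). The inequalities then hold for the integrands, because $x\mapsto(x-\xi)^+$ is convex and nondecreasing and all $a_u$ are nonnegative. Conditioning on the first death gives (4.2). ∎

**Proposition 4.2.** *If $|S|\le b$, then $V(S)\le|S|$.*

*Proof.* Let $\ell=|S|\ge1$. Label the elements so that their rates satisfy $\lambda_1\le\dots\le\lambda_\ell$, and write $a_i=a_\xi(\lambda_i)$. Let $T_i$ be the lifetime of element $i$, and let $R_i=\#\{l:T_l\ge T_i\}$ be its rank. Rank $1$ goes to the last survivor.

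*Step 1: sharing the rent.* Dividing $\xi$ equally among the survivors gives
$$\big(a(S_t)-\xi\big)^+\le\sum_{i:\,T_i>t}\Big(a_i-\frac\xi{|S_t|}\Big)^+.$$
Let $n_i(t)$ be the number of survivors other than $i$ at time $t$. This process is independent of $T_i$, and $R_i=1+n_i(T_i)$ almost surely. Hence, for any function $\varphi$ on $\{1,\dots,\ell\}$,
$$\mathbb E\int_0^{T_i}\varphi(|S_t|)\,dt=\int_0^\infty e^{-\lambda_it}\,\mathbb E\,\varphi(1+n_i(t))\,dt=\frac{\mathbb E\,\varphi(R_i)}{\lambda_i}.$$
It follows that
$$V(S)\le\sum_{i=1}^\ell\frac{\mathbb E(a_i-\xi/R_i)^+}{\lambda_i}.\tag{4.3}$$

*Step 2: normalization.* For each $0\le k<b$, the definition of $a_\xi$ gives
$$\sum_{r=k+1}^b\Big(a_i-\frac\xi r\Big)=(b-k)(a_i-\xi s_k)\le(b-k)\lambda_ic_k=b\lambda_i.$$
The terms $a_i-\xi/r$ are nondecreasing in $r$, so the positive ones form a final segment. Therefore
$$\frac1\ell\sum_{r=1}^\ell\Big(a_i-\frac\xi r\Big)^+\le\frac1b\sum_{r=1}^b\Big(a_i-\frac\xi r\Big)^+\le\lambda_i.$$
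Let $\alpha_i$ be the unique solution of $\ell^{-1}\sum_{r=1}^\ell(\alpha_i-\xi/r)^+=\lambda_i$. Then $\alpha_i\ge a_i$ and $\alpha_1\le\dots\le\alpha_\ell$. With $\omega_i(r)=(\alpha_i-\xi/r)^+/\lambda_i$, inequality (4.3) yields
$$V(S)\le\sum_{i=1}^\ell\mathbb E\,\omega_i(R_i),\qquad\text{where}\quad\sum_{r=1}^\ell\omega_i(r)=\ell\ \text{ for each }i.\tag{4.4}$$

*Step 3: a single sign change.* For $1\le m<\ell$, let $h_m=\omega_m-\omega_{m+1}$. Then $\sum_rh_m(r)=0$. Suppose $h_m(r)>0$. Then $\alpha_{m+1}\ge\alpha_m>\xi/r$, so for every $r'\ge r$,
$$h_m(r')=\frac{\alpha_m}{\lambda_m}-\frac{\alpha_{m+1}}{\lambda_{m+1}}-\frac\xi{r'}\Big(\frac1{\lambda_m}-\frac1{\lambda_{m+1}}\Big)\ge h_m(r)>0.$$
Thus either $h_m\equiv0$, or there is $r_m$ such that $h_m(r)\le0$ for $r<r_m$ and $h_m(r)>0$ for $r\ge r_m$.

*Step 4: colder pages die later.* Let $i_r$ be the element of rank $r$, and set $Q_m(r)=\mathbb P(i_r\le m)$. By the memoryless property, a given ordering $(i_1,\dots,i_\ell)$ has probability
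$$\prod_{r=1}^\ell\frac{\lambda_{i_r}}{\lambda_{i_1}+\dots+\lambda_{i_r}}.$$
Exchanging $i_r$ and $i_{r+1}$ leaves the product of the numerators unchanged and alters only the $r$th denominator. The ordering with the smaller rate in position $r$ is therefore at least as likely as the other. Hence
$$Q_m(r)-Q_m(r+1)=\mathbb P(i_r\le m<i_{r+1})-\mathbb P(i_{r+1}\le m<i_r)\ge0.$$
Combined with Step 3, this gives, when $h_m\not\equiv0$,
$$\sum_rQ_m(r)h_m(r)=\sum_r\big(Q_m(r)-Q_m(r_m)\big)h_m(r)\le0.\tag{4.5}$$

*Step 5: summation by parts.* We have $\omega_i=\omega_\ell+\sum_{m=i}^{\ell-1}h_m$ and $\sum_{i\le m}\mathbb P(R_i=r)=Q_m(r)$, with $Q_\ell\equiv1$. So (4.4) and (4.5) give
$$V(S)\le\sum_r\omega_\ell(r)+\sum_{m=1}^{\ell-1}\sum_rQ_m(r)h_m(r)\le\ell.\qquad∎$$

### 4.2. A potential for the device

A policy may leave a block partly programmed and decide later how to complete it. The potential must account for this freedom. For a block with valid pages $S$ and $e$ erased slots, so that $|S|+e\le b$, define
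$$\psi(S,e)=\max\{V(S+B)-|B|:\ B\text{ a multiset of pages},\ |B|\le e\}.$$

**Lemma 4.3.** *The following hold.*

1. *$0\le\psi(S,e)\le|S|$. In particular, $\psi(\emptyset,e)=0$.*
2. *$\psi(S+u,e-1)\le\psi(S,e)+1$ for $e\ge1$.*
3. *$\psi(S,e)-\psi(S-u,e)\ge V(S)-V(S-u)\ge0$ for $u\in S$.*

*Proof.* In (1), the choice $B=\emptyset$ gives the lower bound and Proposition 4.2 gives the upper bound. For (2), if $B$ is admissible for $(S+u,e-1)$, then $B+u$ is admissible for $(S,e)$. For (3), let $B$ attain the maximum for $(S-u,e)$. Then
$$\psi(S,e)-\psi(S-u,e)\ge V(S+B)-V(S-u+B),$$
and (4.1) applies. ∎

*Proof of Theorem 3.1.* Let $\Psi$ be the sum of $\psi$ over the $N$ blocks, so that $0\le\Psi\le U$. By Lemma 4.3, a read does not increase $\Psi$, an erase leaves it unchanged, and a program operation increases it by at most one.

Let $Y_n\in[0,b]$ be the decrease of $\Psi$ that occurs when the slot of $X_n$ becomes stale. Adding up all changes of $\Psi$ gives
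$$P_n\ge\sum_{m=1}^nY_m-U.\tag{4.6}$$
Let $\mathcal F_{n-1}$ be the history up to the end of step $n-1$. At that time the sets $S^1,\dots,S^N$ of valid pages in the blocks partition the pages. By Lemma 4.3(3), (4.2) and (3.3),
$$\mathbb E[Y_n\mid\mathcal F_{n-1}]\ge\sum_{l=1}^N\big(a(S^l)-\xi\big)^+\ge\sum_ua_u-\xi N=W(p,N).$$
The first assertion follows by taking expectations in (4.6). The second follows from the strong law for bounded martingale differences. ∎

## 5. Stationary distributions under greedy cleaning

If $U<N$, some block is always empty, so $w=1=A(N/U)$. We therefore assume in this section that $1\le\mu<b$.

**Lemma 5.1.** *Let $\gamma=\mu A(1/\mu)/b$. There is $g^*\in\mathcal G$ such that $(Lg^*)_{b-1}=\gamma$ and, for all $j$,*
$$(Lg^*)_j\le\gamma,\qquad\big(\gamma-(Lg^*)_j\big)\,g^*_j=0.$$

*Proof.* For $0\le k<b$ and $1\le i\le b$, let $\nu^k_i=\mathbf 1\{i>k\}/((b-k)i)$. Then $\sum_i\nu_i^k=s_k$ and $\sum_ii\nu_i^k=1$.

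If $1/\mu\le s_0$, write $1/\mu=\theta s_k+(1-\theta)s_{k-1}$ with $1\le k<b$ and $\theta\in[0,1]$. Set $\nu=\mu(\theta\nu^k+(1-\theta)\nu^{k-1})$ and $\nu_0=0$. If $1/\mu>s_0$, set $k=0$, $\nu=\mu\nu^0$ and $\nu_0=1-\mu s_0$.

In both cases $(\nu_0,\dots,\nu_b)$ is a probability vector with mean $\mu$, so its distribution function $g^*$ lies in $\mathcal G$. The quantity $(Lg^*)_j=(j+1)\nu_{j+1}$ equals $\gamma$ for $j\ge k$. For $j<k$, it is at most $\gamma$ and $g_j^*=0$. ∎

*Proof of Theorem 3.3.* Let $\Delta=g-g^*$, with $\Delta_b=0$. Note that $\sum_j\Delta_j=0$. By Lemma 5.1,
$$\langle\Delta,Lg^*\rangle=-\sum_j\big(\gamma-(Lg^*)_j\big)\Delta_j=-\sum_j\big(\gamma-(Lg^*)_j\big)g_j\le0.$$
Also,
$$\langle\Delta,Lg-Lg^*\rangle=\sum_{j<b}(j+1)\Delta_j(\Delta_{j+1}-\Delta_j)\le\frac12\sum_{j<b}(j+1)(\Delta_{j+1}^2-\Delta_j^2)=-\frac12|\Delta|_2^2.$$
Under the greedy rule, $g_j=0$ for $j<J$. Hence
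$$\langle\Delta,\mathbf 1_J\rangle=-\sum_{j<J}\Delta_j=\sum_{j<J}g_j^*\ge0.$$
Since $(b-J)/\mu\ge1/b$ and $U\ge N$, these three inequalities and Lemma 2.2 give
$$\mathbb E[\langle\Delta,\eta\rangle\mid Z]\le-\frac1{2b}|\Delta|_2^2+C\Big(\delta+\frac1N\Big)|\Delta|_2.$$

Now let the chain have a stationary distribution $\pi$. Then $\mathbb E_\pi|\Delta+\eta/N|_2^2=\mathbb E_\pi|\Delta|_2^2$, and therefore $-2\mathbb E_\pi\langle\Delta,\eta\rangle\le4b^2/N$. With $x=(\mathbb E_\pi|\Delta|_2^2)^{1/2}$, we obtain
$$\frac{x^2}b\le C\Big(\delta+\frac1N\Big)x+\frac{4b^2}N,\qquad\text{so}\qquad x\le C(\delta+N^{-1/2}).$$

Stationarity also gives $\mathbb E_\pi\eta_{b-1}=0$. Because $(Lg)_{b-1}=\gamma-b\Delta_{b-1}$ and $J\le b-1$, the last coordinate in Lemma 2.2 yields
$$\Big|\frac{A(1/\mu)}b\,\mathbb E_\pi[b-J]-1\Big|\le C\Big(x+\delta+\frac1N\Big).$$
Multiplying by $b/\mathbb E_\pi[b-J]\le b$ and using (2.1) completes the proof. ∎

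## 6. A policy that attains the bound

We first record how $W$ depends on its arguments.

**Lemma 6.1.** *For probability vectors $p,q$ and $U/b\le x\le N$,*
$$|W(p,x)-W(q,x)|\le b|p-q|_1,\qquad W(p,x)\le W(p,N)+\frac{b(N-x)}{(1-\rho)N}.$$

*Proof.* The first bound holds because $1\le A\le b$. For the second, let $\sigma$ be optimal for $W(p,N)$ and put $\theta=(N-x)/(N-U/b)$. The allocation $\sigma'_u=(1-\theta)\sigma_u+\theta/b$ has total at most $x$. By convexity, $A(\sigma_u')\le A(\sigma_u)+\theta b$. ∎

*Proof of Theorem 3.2.* If $U<N$, greedy cleaning has $w=1\le W(p,N)$. So assume $U\ge N$.

*Step 1: parameters.* Let $M=\lceil U/K\rceil$, which is at most $2U/K$. Let $H$ be the least integer $H\ge U/\sqrt K$ such that $M$ divides $U-H$. Then $H\le U$ and $H\le3U/\sqrt K$. Put $x=N-H-K$, so that
$$\frac{N-x}N\le\frac{3b}{\sqrt K}+\frac KN.\tag{6.1}$$
If $x<U/b$, the left side of (6.1) exceeds $1-\rho$. In that case greedy cleaning, which has $w\le b$, already satisfies the theorem for a suitable $C$. So assume $x\ge U/b$.

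*Step 2: the policy.* Serve the first $UK$ requests by greedy cleaning, and let $q$ be their empirical distribution. By the Cauchy–Schwarz inequality,
$$\mathbb E|p-q|_1\le\sum_u\sqrt{\frac{p_u}{UK}}\le\frac1{\sqrt K}.\tag{6.2}$$
Sort the pages by decreasing $q_u$ and call the first $H$ pages *hot*. Cut the remaining pages into consecutive groups of size $M$. There are at most $K-1$ groups.

Let $\sigma$ be optimal for $W(q,x)$. Give the hot pages $H+1$ blocks, and give each group $\Gamma$
$$N_\Gamma=\Big\lfloor\sum_{u\in\Gamma}\sigma_u\Big\rfloor+1>\frac Mb\ge\frac N{bK}$$
blocks. This uses at most $(H+1)+x+(K-1)=N$ blocks. Move every page into its pool, at a finite one-time cost. From then on, run greedy cleaning separately in each pool.

*Step 3: the pools are nearly uniform.* For a vector $v$, let $\bar v$ be obtained by averaging $v$ over each group and leaving the hot coordinates unchanged. The map $v\mapsto\bar v$ is linear and does not increase $|\cdot|_1$. The groups are consecutive in the sorted order, and $q_u\le1/H$ for every page that is not hot. Hence
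$$|q-\bar q|_1\le M\sum_\Gamma\big(\max_\Gamma q-\min_\Gamma q\big)\le\frac MH\le\frac2{\sqrt K}.$$
With $\kappa=|p-q|_1+2/\sqrt K$, the triangle inequality gives
$$|p-\bar p|_1\le2\kappa,\qquad|\bar p-q|_1\le\kappa.\tag{6.3}$$

*Step 4: the cost.* Condition on the first $UK$ requests. The hot pool has more blocks than pages, so its write amplification is $1$.

Later requests for a group $\Gamma$ have long-run frequency $p(\Gamma)$ and are independent with law $p(\cdot\mid\Gamma)$. The distance $\delta_\Gamma$ of this law from the uniform law on $\Gamma$ satisfies
$$p(\Gamma)\,\delta_\Gamma=\sum_{u\in\Gamma}|p_u-\bar p_u|.$$
Since $A$ is nonincreasing and convex, $A(N_\Gamma/M)\le M^{-1}\sum_{u\in\Gamma}A(\sigma_u)$. Applying Theorem 3.3 to each group, and using $A\ge1$ for the hot pages, we find that almost surely
$$\lim_{n\to\infty}\frac{P_n}n\le\sum_u\bar p_uA(\sigma_u)+C|p-\bar p|_1+C\sqrt{\frac KN}.$$
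By (6.3) and Lemma 6.1,
$$\sum_u\bar p_uA(\sigma_u)\le W(q,x)+b\kappa\le W(p,N)+2b\kappa+\frac{b(N-x)}{(1-\rho)N}.$$
Apart from a bounded one-time cost, $P_n\le bn$. We may therefore take expectations by dominated convergence, and (6.1)–(6.3) give the theorem. ∎

## 7. The fluid limit of $d$-choices cleaning

Assumption 2.1 is in force throughout this section. It implies that $f$ is Lipschitz on $\mathcal G$ and that $F(g)\ge b-\mu$ there.

**Lemma 7.1.** *The set $\mathcal G$ is invariant under (3.4). There are $g^*\in\mathcal G$ and $\gamma>0$ such that $(Lg^*)_j=\gamma\Phi(g_j^*)$ for all $j$, and $\gamma F(g^*)=\mu$. In particular, $f(g^*)=0$.*

*Proof.* By Nagumo's theorem [10], a closed convex set is forward invariant for a locally Lipschitz field $f$ if $g+hf(g)$ lies in the set for each of its points $g$ and all small $h>0$. We check this for $\mathcal G$.

- We have $\sum_jf_j=0$, because $\sum_j(Lg)_j=\mu$.
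- If $g_0=0$, then $f_0\ge0$.
- If $g_j=g_{j+1}$ with $j\le b-2$, then $f_j=-\Phi(g_j)\le f_{j+1}$.
- If $g_{b-1}=1$, then $f_{b-1}=-1$.

For $\gamma>0$, put $g_b=1$. For $j=b-1,\dots,0$ in turn, let $g_j$ be the unique solution in $[0,g_{j+1}]$ of
$$(j+1)g_j+\gamma\Phi(g_j)=(j+1)g_{j+1}.$$
Each $g_j$ with $j<b$ is continuous in $\gamma$, tends to $1$ as $\gamma\to0$, and is at most $b/\gamma$. So some $\gamma$ gives $\sum_{j<b}g_j=b-\mu$. Call the resulting vector $g^*$. Summing the equations over $j$ shows that $\gamma F(g^*)=\mu$. ∎

*Proof of Theorem 3.4.* (1) Let $\Delta=g(t)-g^*$, with $\Delta_b=0$, and write $F=F(g(t))$. Then
$$\dot\Delta_j=\frac F\mu\Big[(j+1)(\Delta_{j+1}-\Delta_j)+v_j\Big],\qquad v_j=\gamma\Phi(g_j^*)-\frac\mu F\Phi(g_j),$$
and $\sum_jv_j=\mu-\mu=0$.

For almost every $t$, $\dot\Delta_j=0$ whenever $\Delta_j=0$. At such times $\frac d{dt}|\Delta|_1=\sum_j\epsilon_j\dot\Delta_j$ for any signs $\epsilon_j\in\{-1,1\}$ with $\epsilon_j\Delta_j=|\Delta_j|$. We choose the signs according to two cases.

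- If $\mu/F\ge\gamma$, take $\epsilon_j=1$ exactly when $\Delta_j>0$. For these $j$ we have $v_j\le0$. Hence $\sum_j\epsilon_jv_j=\sum_j(\epsilon_j+1)v_j\le0$.
- If $\mu/F<\gamma$, take $\epsilon_j=-1$ exactly when $\Delta_j<0$. For these $j$ we have $v_j\ge0$. Hence $\sum_j\epsilon_jv_j=\sum_j(\epsilon_j-1)v_j\le0$.

In both cases,
$$\frac d{dt}|\Delta|_1\le\frac F\mu\sum_{j<b}(j+1)\big(|\Delta_{j+1}|-|\Delta_j|\big)=-\frac F\mu|\Delta|_1\le-\frac{1-\rho}\rho|\Delta|_1.$$
This proves the exponential bound, and with it the uniqueness of the fixed point.

(2) Under the $\Phi$-rule, $\mathbb P(J\le j\mid Z)=\Phi(g_j)$. Consequently $\mathbb E[b-J\mid Z]=F(g)$, and Lemma 2.2 gives
$$\big|\mathbb E[\eta\mid Z]-f(g)\big|_1\le C'(\delta+1/N).$$
Let $g^0,g^1,\dots$ be the successive profiles of a stationary chain. For $m\le N$,
$$g^m=g^0+\frac1N\sum_{l<m}f(g^l)+E^m,\qquad\mathbb E|E^m|_1\le C'(\delta+N^{-1/2}).$$
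Indeed, $E^m$ is the sum of the drift errors and a martingale with increments of size at most $4b/N$.

Let $y$ solve (3.4) with $y(0)=g^0$. Since $f$ is bounded and Lipschitz, $y(m/N)$ satisfies the same recursion with an error of at most $C'/N$. The discrete Gronwall inequality then gives
$$\mathbb E|g^N-y(1)|_1\le C'(\delta+N^{-1/2}).$$
As $g^N$ and $g^0$ have the same law, part (1) yields
$$\mathbb E_\pi|g-g^*|_1\le e^{-(1-\rho)/\rho}\,\mathbb E_\pi|g-g^*|_1+C'(\delta+N^{-1/2}).$$
This proves the first estimate. The second follows from (2.1), because $F$ is Lipschitz and $F\ge b\varepsilon$. ∎

## 8. Concluding remarks

### 8.1. Structure of the optimum

The allocation $\sigma_u=N/U$ is always feasible in (3.2), and by convexity it is optimal for uniform $p$. Hence $W(p,N)\le A(N/U)$. For a large, optimally managed device, uniform writes are thus the worst case among independent workloads.

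Suppose the maximizer $\xi$ in (3.3) is positive, and set $D_0=\infty$ and $D_b=0$. The optimal allocation gives page $u$ the space $s_k$ whenever
$$\xi D_{k+1}<bp_u<\xi D_k.$$
Hotter blocks are therefore cleaned at lower occupancy. A single greedy rule applied across all pools does not make this distinction.

**Example 8.1.** Let $b=32$, $N=600$ and $\rho=0.9$, and let $5\%$ of the pages receive $90\%$ of the writes. Problem (3.2) is solved by assigning space to the linear pieces of $A$ in order of weighted slope. The cold pages receive $s_{27}$, the hot pages receive a value between $s_7$ and $s_6$, and $W\approx1.777$. By Theorem 3.1, no policy does better on this device. For the same parameters, the simulations in [17] report $3.87$ for hot/cold separation with a common greedy rule, and $2.09$ with the best common $d$-choices rule.

### 8.2. Open questions

The lower bound holds for every finite device. The upper bounds are asymptotic in $N$, and no attempt has been made to optimize their dependence on $b$ or the exponent $1/4$.

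Theorems 3.3 and 3.4 are informative only when the writes within a pool are nearly uniform. We have not proved that the mean-field models of [14], in which very different pages share a frontier, have a global attractor.

Finally, Proposition 4.2 uses the exponential lifetimes that come from independent requests. The exact optimum for workloads with temporal correlation is not determined here.
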